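\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{Diaz's bound and the mixed Hodge structure of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove that Diaz's bound $g-2$ on the dimension of a complete subvariety of $\M_g$ is sharp at the level of real mixed Hodge structures: for every $g\geq 2$, Faber's $\lambda_g\lambda_{g-1}$ evaluation extends to a morphism $H^{2g-4}(\M_g;\R)\to\R(2-g)$. In particular, every nonzero power of $\kappa_1$ spans a direct summand of the cohomology of $\M_g$. We obtain, furthermore, an analogous evaluation with marked points. Whether the bound is attained by a subvariety remains open.
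\end{abstract}

\maketitle

\section{Introduction}

The moduli space $\M_g$ of smooth complex curves of genus $g\geq 3$ is neither affine nor projective. A theorem of Diaz \cite{Diaz} places it between these extremes: a complete subvariety of $\M_g$ has dimension at most $g-2$. The known constructions of complete subvarieties, however, reach only a dimension logarithmic in $g$ \cite{Zaal, Choi}. The problem of finding the true maximum goes back to Oort \cite{Oort}, and the following is open for every $g\geq 4$; see \cite{HM, Choi}.

\begin{question}
\label{sharp}
Does $\M_g$ contain a complete subvariety of dimension $g-2$?
\end{question}

One can try to answer this negatively by means of the ample class $\kappa_1$. Looijenga \cite{LooTaut} proved that the tautological ring of $\M_g$ vanishes in degrees above $g-2$, which recovers Diaz's theorem. This argument goes no further. As Faber observed \cite{Faber}, the class $\lambda_g\lambda_{g-1}$ vanishes on the boundary divisors of $\Mb_g$, so that integration against it detects classes on the interior, and one has
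\begin{equation}
\label{positive}
\int_{\Mb_g}\kappa_{g-2}\lambda_g\lambda_{g-1}>0,\qquad \int_{\Mb_g}\kappa_1^{g-2}\lambda_g\lambda_{g-1}>0.
\end{equation}
(The second inequality follows from the first by Faber's proportionalities, which were proved in \cite{GP, Givental}.)

A complete subvariety implies more than nonvanishing, though. If $Z\subset\M_g$ is complete of dimension $j$, then integration over $Z$ is a morphism of mixed Hodge structures
\[H^{2j}(\M_g;\R)\longrightarrow\R(-j)\]
that is nonzero on $\kappa_1^j$. Hence, the line spanned by $\kappa_1^j$ must be a direct summand of $H^{2j}(\M_g;\R)$. Faber's evaluation does not supply such a splitting, because it is defined only on the lowest-weight part $W_{2g-4}H^{2g-4}(\M_g)$. A single class of higher weight forming a nontrivial extension with $\kappa_1^{g-2}$ would therefore improve Diaz's bound.

There are reasons to take this possibility seriously. On the moduli space $\mathcal{A}_g$ of principally polarized abelian varieties, and on the moduli space of curves of compact type, the class $\lambda_g$ plays the role of $\lambda_g\lambda_{g-1}$. Nevertheless, Keel and Sadun \cite{KS} proved that neither space has a complete subvariety of codimension $g$ when $g\geq3$. In the first of these cases, Hain \cite{Hain} found that $H^6(\mathcal{A}_3)$ is an extension of $\Q(-6)$ by the line spanned by $\lambda_1^3$. Looijenga \cite{LooGP}, building on Goresky--Pardon \cite{GorP}, later showed that the Chern character of the Hodge bundle gives rise to nonsplit extensions, governed by odd zeta values, in the stable cohomology of the Satake compactification.

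Our main result is that this obstruction vanishes on $\M_g$ in every genus:

\begin{theorem}
\label{main}
For each $g\geq2$, there is a morphism of real mixed Hodge structures
\[\ell: H^{2g-4}(\M_g;\R)\longrightarrow\R(2-g)\]
such that
\[\ell(\alpha|_{\M_g})=\int_{\Mb_g}\alpha\,\lambda_g\lambda_{g-1}\qquad\text{for all }\alpha\in H^{2g-4}(\Mb_g;\R).\]
\end{theorem}

To prove the theorem, we represent $\lambda_g\lambda_{g-1}$ by its Chern form $T$ for the Hodge metric and set
\[\ell(\gamma)=\int_{\M_g}T\wedge\gamma.\]
If $\gamma$ is a logarithmic form in $F^{g-1}$, then the integrand vanishes for reasons of type. The difficulty is to show that $\ell$ is real, since the conjugate of a logarithmic form is no longer logarithmic. The two kinds of form are related by primitives with unbounded coefficients, and these could contribute boundary terms at the corners of $\Mb_g$.

The idea is that $T$ is proportional to the Chern character form of degree $2g-1$. This form is additive, and it vanishes identically on the Siegel space of any genus $h<g$, because Chern forms vanish above the rank. Thus, $T$ is small whenever the eigenvalues of the imaginary part of the period matrix have a large gap. When all of the eigenvalues are large, $T$ is small for a different reason: its degree $4g-2$ exceeds the number of nodes by at least two. Together, these estimates rule out all boundary terms.

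From here, we can determine exactly which powers of $\kappa_1$ behave as they would in the presence of a complete subvariety. Define a \emph{compact Hodge cycle of dimension $j$} on a smooth variety or Deligne--Mumford stack $U$ to be a morphism of real mixed Hodge structures $H^{2j}(U;\R)\to\R(-j)$.

\begin{theorem}
\label{main2}
Let $g\geq2$.
\begin{enumerate}
\item There is a compact Hodge cycle of dimension $j$ on $\M_g$ that is nonzero on $\kappa_1^j$ if and only if $j\leq g-2$.
\item Let $V\subset W_kH^k(\M_g;\R)$ be a Hodge substructure meeting the kernel of the $\lambda_g\lambda_{g-1}$ pairing with $H^{2g-4-k}(\Mb_g;\R)$ only in zero. Then $V$ is a direct summand of the mixed Hodge structure $H^k(\M_g;\R)$.
\item For each $n\geq1$, there is a compact Hodge cycle of dimension $g-1$ on $\M_{g,n}$ that is positive on $\psi_1^{g-1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The splitting of $\kappa_1^j$ is automatic when $H^{2j}(\M_g)$ is pure. This covers the stable range, which is roughly $j\leq g/3$ \cite{MW}, as well as small genera such as $g=4$ \cite{Tommasi}. We know of no earlier result in general genus beyond that range.
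\end{remark}

\begin{remark}
We do not settle Question~\ref{sharp}. What we prove is the consequence that a positive answer would have for real mixed Hodge structures, and so no argument based on these extensions can improve Diaz's bound. We also make no claim that $\ell$ is rational outside of the lowest weight.
\end{remark}

\subsection{Outline of the paper}

Section~\ref{preliminaries} reviews the behavior of period matrices near the boundary and introduces the form $T$. In Section~\ref{decay}, we prove the decay estimate for $T$. Section~\ref{comparison} constructs a complex of forms that contains the logarithmic forms, is closed under conjugation, and computes the cohomology of $\M_g$. These are combined in Section~\ref{proof} to prove Theorem~\ref{main}, and Theorem~\ref{main2} is deduced in Section~\ref{splitting}.

\section{Preliminaries on logarithmic forms and period matrices}
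\label{preliminaries}

\subsection{Logarithmic forms}

Write $X=\Mb_g$, $U=\M_g$, and $D=X\setminus U$. We view $X$ as a compact complex orbifold with normal crossings divisor $D$, and local statements always refer to orbifold charts.

Near a curve with $k\geq1$ nodes, choose coordinates $(q_e,s_j)$, where $q_1,\ldots,q_k$ smooth the nodes. Note that $k\leq3g-3$. Put
\[q_e=\exp(2\pi i t_e),\qquad t_e=x_e+iy_e,\qquad y=\max_e y_e.\]
We work on regions
\[P=\{y_e\geq a,\ |s_j|\leq b\}\subset U,\]
with $a\geq3$ as large and $b>0$ as small as needed. The notation $f\lesssim h$ means that $f\leq Ch$ on $P$ for some constant $C$.

Let $\mathcal{E}_X^\bullet$ be the complex of smooth complex-valued forms on $X$, and let $\mathcal{E}_X^\bullet(\log D)$ be the algebra generated locally over it by the $dt_e$. By Deligne's theory \cite{Deligne} (see also \cite[Chapter 4]{PS}), the global sections of $\mathcal{E}_X^\bullet(\log D)$ compute $H^*(U;\C)$. Moreover, every class in $F^mH^*(U;\C)$ has a closed representative in this complex whose terms each contain at least $m$ holomorphic differentials. The weights of $H^k(U)$ are at least $k$, and $W_kH^k(U)$ is the image of $H^k(X)$.

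In particular, a compact Hodge cycle of dimension $j$ is the same as a real linear functional on $H^{2j}(U;\R)$ whose complexification vanishes on $F^{j+1}$.

\subsection{Period matrices}

Choose a symplectic basis for the homology of a nearby smooth curve, compatible with the decomposition by the separating vanishing cycles. We require that $a_1,\ldots,a_r$ span the same rational subspace as the vanishing cycles. The differentials normalized on $a_1,\ldots,a_g$ then form a frame of the Hodge bundle $\E$ over the whole chart, and the period matrix has the form
\begin{equation}
\label{tau}
\tau=\sum_e t_e\,v_ev_e^{t}+S(q,s);
\end{equation}
see \cite{Fay, Namikawa}. Here:
\begin{itemize}
\item $v_e\in\R^g$ is the class of the $e$th vanishing cycle, which is zero exactly when the node is separating, and the $v_e$ span $\R^r\times0$;
\item $S$ is symmetric and holomorphic on the whole chart, and $\im S(0)$ is positive definite on $0\times\R^{g-r}$;
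\item if $e$ is separating, then along $q_e=0$ the matrix $\tau$ is block diagonal (after reordering the basis), with two blocks of size less than $g$.
\end{itemize}
In this frame, the Hodge metric is given by the matrix $Y=\im\tau$.

The second part of the following lemma is a version of the boundedness of scaled pseudoinverses \cite{Stewart}.

\begin{lemma}
\label{inverse}
One has $\|Y^{-1}\|\lesssim1$, and $|y_eY^{-1}v_e|\lesssim1$ for each $e$.
\end{lemma}

\begin{proof}
Write $u=(u',u'')\in\R^r\times\R^{g-r}$. Near the center of the chart, there are constants $c,C>0$ for which
\[u^t(\im S)u\geq c|u''|^2-C|u'|^2,\qquad \sum_ey_e(v_e\cdot u)^2\geq ca|u'|^2.\]
For $a$ large, these give the first claim. The argument is equally valid at points where some of the separating parameters $q_e$ vanish.

For the second claim, set
\[Y_0=1+\sum_ey_ev_ev_e^t=\sum_\alpha c_\alpha u_\alpha u_\alpha^t,\]
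where $(c_\alpha,u_\alpha)$ runs over the pairs $(y_e,v_e)$ and over the standard basis vectors with coefficient $1$. For a set $B$ of indices, let $c_B=\prod_{\alpha\in B}c_\alpha$, and let $u_B$ be the matrix with columns $u_\alpha$ for $\alpha\in B$. By Cramer's rule and the Cauchy--Binet formula, for any fixed vector $u$ we have
\[y_e\,u^tY_0^{-1}v_e=\frac{\sum_{|B|=g-1}y_ec_B\det(u_B,v_e)\det(u_B,u)}{\sum_{|B|=g}c_B\det(u_B)^2}.\]
If the term $B$ of the numerator is nonzero, then $B\cup\{e\}$ indexes a basis, and the term is a constant multiple of a positive term of the denominator. Hence $y_eY_0^{-1}v_e$ is bounded. Finally,
\[Y^{-1}=\big(1-Y^{-1}(Y-Y_0)\big)Y_0^{-1},\]
and both $Y^{-1}$ and $Y-Y_0$ are bounded.
\end{proof}

\subsection{The Chern form}

Let $c_i(\E)$ denote the Chern forms of the Hodge metric on $U$, and define
\[T:=c_g(\E)\wedge c_{g-1}(\E).\]
This is a closed real form of type $(2g-1,2g-1)$.

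The connection matrix is $Y^{-1}\partial Y=\frac1{2i}Y^{-1}d\tau$. By Lemma~\ref{inverse}, the coefficient of $dt_e$ in this matrix is $O(1/y_e)$, and the coefficient of $ds_j$ is bounded. Its exterior derivative is $-Y^{-1}dY\wedge Y^{-1}\partial Y$. Thus, both have Poincar\'e growth. Since also $\|Y\|\lesssim y$ and $\|Y^{-1}\|\lesssim1$, the Hodge metric is good in the sense of Mumford \cite[Section 1]{MumProp}. Polynomials in the Chern forms of a good metric represent, as currents, the corresponding classes of the extended bundle. Therefore,
\begin{equation}
\label{good}
\int_UT\wedge\alpha=\int_X[\alpha]\,\lambda_g\lambda_{g-1}
\end{equation}
for every closed smooth form $\alpha$ on $X$.

Up to a scalar, the curvature is $Y^{-1}d\bar\tau\wedge Y^{-1}d\tau$. We express it in terms of the symmetric matrix of one-forms
\[A:=Y^{-1/2}\,d\tau\,Y^{-1/2}.\]
The next lemma is the pointwise form of a well-known consequence of Mumford's relation \cite{MumEnum, Faber}.

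\begin{lemma}
\label{rank}
Let $B$ and $B'$ be symmetric $h\times h$ matrices of one-forms, let $\Omega=BB'$, and write $c(z)=\det(1+z\Omega)=\sum_i c_iz^i$. Then $\tr\Omega^m=0$ for $m\geq2h$, and
\[\tr\Omega^{2h-1}=(-1)^{h-1}c_hc_{h-1}.\]
\end{lemma}

\begin{proof}
Transposing a product of $2m$ matrices of one-forms introduces the sign $(-1)^m$, and moving one factor cyclically inside the trace introduces the sign $-1$. Hence $\tr\Omega^m=0$ for even $m>0$. The entries of $\Omega$ commute, so $\log c(z)$ is an odd series and $c(z)^{-1}=c(-z)$. It follows that
\[\sum_{m\text{ odd}}(\tr\Omega^m)z^{m-1}=c'(z)c(-z).\]
Since $c(z)$ has degree at most $h$, both claims follow by comparing coefficients.
\end{proof}

Applying the lemma with $h=g$, we find that
\begin{equation}
\label{trace}
T=C_g\tr(A\bar A)^{2g-1}
\end{equation}
for a constant $C_g$. Applying it with $h<g$, we find that the right-hand side of \eqref{trace} vanishes whenever $A$ is replaced by a symmetric block-diagonal matrix with two blocks of size less than $g$.

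\section{Decay of the Chern form}
\label{decay}

For a subset $I$ of $\{dx_e,dy_e,ds_j,d\bar s_j\}$, let $\omega_I$ be the wedge product of its elements in some fixed order, and write $\gamma=\sum_I\gamma_I\omega_I$ for any form $\gamma$ on $P$. Let $n_e(I)\in\{0,1,2\}$ be the number of elements of $\{dx_e,dy_e\}$ that belong to $I$. For $|I|=4g-2$, define
\[Q_I:=|T_I|\cdot\max\big(\{1\}\cup\{y_f\mid n_f(I)=2\}\big)\cdot\prod_{n_e(I)\geq1}y_e.\]
Poincar\'e growth shows only that $Q_I$ is bounded. We require the following improvement.

\begin{lemma}
\label{estimate}
For every $I$, one has $Q_I\lesssim y^{-1/(2g-1)}$.
\end{lemma}

\begin{proof}
Let $\mu_1\geq\cdots\geq\mu_g$ be the eigenvalues of $Y$ at the point under consideration. By Lemma~\ref{inverse}, we have $\mu_g\gtrsim1$, and $\mu_1\gtrsim y_e$ for each nonseparating $e$.

Write $A=\sum_eA_e\,dt_e+\sum_jA_j\,ds_j$. From \eqref{tau},
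\begin{equation}
\label{Ae}
y_eA_e=w_ew_e^t+Y^{-1/2}B_eY^{-1/2},\qquad A_j=Y^{-1/2}B_jY^{-1/2},
\end{equation}
where $w_e=y_e^{1/2}Y^{-1/2}v_e$, and where the matrices $B_e=2\pi i\,y_eq_e\,\partial S/\partial q_e$ and $B_j=\partial S/\partial s_j$ are bounded. Lemma~\ref{inverse} shows that $w_e$ is bounded, and hence so are $y_eA_e$ and $A_j$.

By \eqref{trace}, the coefficient $T_I$ is a fixed linear combination of traces of products of $4g-2$ matrices, one for each element of $I$. The factor corresponding to $dx_e$ or $dy_e$ is $A_e$ or $\bar A_e$, and the factor corresponding to $ds_j$ or $d\bar s_j$ is $A_j$ or $\bar A_j$. We estimate $T_I$ in three ways.

\emph{A gap between eigenvalues.} Choose $1\leq h\leq g-1$ so that
\[\rho:=(\mu_{h+1}/\mu_h)^{1/2}\leq(\mu_g/\mu_1)^{1/(2g-2)}.\]
Decompose $\R^g=V_+\oplus V_-$ orthogonally, where $V_+$ is spanned by eigenvectors for $\mu_1,\ldots,\mu_h$. If $B$ is a bounded matrix, then the off-diagonal blocks of $Y^{-1/2}BY^{-1/2}$ have norm
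\[\lesssim\mu_h^{-1/2}\mu_g^{-1/2}\lesssim\rho.\]
The component of $w_e$ in $V_+$ has norm $\lesssim(y_e/\mu_h)^{1/2}$. On the other hand,
\[w_e=y_e^{-1/2}Y^{1/2}(y_eY^{-1}v_e),\]
so by Lemma~\ref{inverse}, its component in $V_-$ has norm $\lesssim(\mu_{h+1}/y_e)^{1/2}$. The product of these two bounds is $\rho$.

Thus, each of the bounded symmetric matrices in \eqref{Ae} differs by $O(\rho)$ from its block-diagonal part. The quantity $T_I\prod_ey_e^{n_e(I)}$ is a fixed polynomial in these matrices and their conjugates, and by Lemma~\ref{rank} it vanishes on the block-diagonal parts. Therefore,
\begin{equation}
\label{gap}
Q_I\leq|T_I|\prod_ey_e^{n_e(I)}\lesssim(\mu_g/\mu_1)^{1/(2g-2)}.
\end{equation}

\emph{The smallest eigenvalue.} The derivatives of $\tau$ with respect to $t_e$ and $s_j$ are bounded, so every $A_e$ and $A_j$ has norm $\lesssim1/\mu_g$. In the definition of $Q_I$, the coefficient $|T_I|$ is multiplied by at most $k+1\leq3g-2$ factors $y_e$, and each of these can be absorbed by a different matrix $A_e$ or $\bar A_e$ in the product. At least $g$ of the $4g-2$ matrices remain. Hence,
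\begin{equation}
\label{smallest}
Q_I\lesssim1/\mu_g.
\end{equation}
Multiplying \eqref{smallest} by the $(2g-2)$nd power of \eqref{gap} gives
\[Q_I^{2g-1}\lesssim1/\mu_1.\]
This proves the lemma at all points where $y=y_e$ for a nonseparating node $e$.

\emph{A separating node.} Suppose that $y=y_e$ with $e$ separating. If $n_e(I)\geq1$, then $|T_I|\lesssim|q_e|$, since $\|A_e\|\lesssim|q_e|$. If $n_e(I)=0$, then $T_I$ is a polynomial in the entries of $Y^{-1}$, the derivatives of $\tau$ with respect to the other coordinates, and their conjugates. All of these extend across $q_e=0$ as bounded functions that are uniformly Lipschitz in $q_e$. Along $q_e=0$, the matrix $\tau$ is block diagonal, so $T_I$ vanishes there by Lemma~\ref{rank}. Once again, $|T_I|\lesssim|q_e|$. In either case,
\[Q_I\lesssim y^{k+1}e^{-2\pi y},\]
which completes the proof.
\end{proof}

\section{Comparison with logarithmic forms}
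\label{comparison}

A standard way to enlarge $\mathcal{E}_X^\bullet(\log D)$ to a complex with a real structure is to allow arbitrary polynomials in the $y_e$, as in the work of Burgos \cite{Burgos}. That complex is too large for our purposes, since Lemma~\ref{estimate} gains only a small power of $y$. In this section, we construct a smaller one.

\subsection{Tame forms}

Define the weight of a monomial $\omega_J$ by
\[W_J:=\max\big(\{1\}\cup\{y_f\mid n_f(J)=0\}\big)\cdot\prod_{n_e(J)=2}y_e^{-1}.\]
We say that a smooth form $\gamma$ on $P$ is \emph{admissible} if, after shrinking $P$, there is an $N\geq0$ such that
\[|\gamma_J|\lesssim W_J(\log y)^N\qquad\text{for all }J.\]
We say that $\gamma$ is \emph{tame} if both $\gamma$ and its contraction $\iota_\xi\gamma$ with the vector field
\[\xi=\sum_ey_e\frac{\partial}{\partial y_e}\]
are admissible.

Adjoining $dx_e$ or $dy_e$ to $J$ multiplies $W_J$ by a factor between $1/y_e$ and $1$, while adjoining $ds_j$ or $d\bar s_j$ leaves it unchanged. Consequently, admissibility is preserved by the following operations:
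\begin{itemize}
\item[\textbf{(A1)}] contraction with a vector field whose coefficients in the coordinates $(x_e,y_e,s_j)$ are bounded;
\item[\textbf{(A2)}] wedge product with a one-form in which the coefficients of $dx_e$ and $dy_e$ are $O(1/y_e)$ and the other coefficients are bounded.
\end{itemize}

\begin{lemma}
\label{tame}
Tame forms are closed under conjugation and under multiplication by smooth forms on $X$, and they include the logarithmic forms. Tameness at a point of $D$ is independent of the coordinates $(q_e,s_j)$, and it implies tameness at all nearby points of $D$.
\end{lemma}

\begin{proof}
The claim about conjugation is clear. If $\eta$ is a smooth one-form on $X$, then the coefficients of $dx_e$ and $dy_e$ in $\eta$ are $O(|q_e|)$. Thus, \textbf{(A2)} applies to $\eta$, and $\iota_\xi\eta$ is bounded. The formula
\[\iota_\xi(\eta\wedge\gamma)=(\iota_\xi\eta)\gamma-\eta\wedge\iota_\xi\gamma\]
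now shows that multiplication by $\eta$ preserves tameness.

For a set $B$ of nodes, the form $dt_B=\bigwedge_{e\in B}dt_e$ involves only monomials with all $n_e\leq1$, so it is admissible. The same is true of
\[\iota_\xi dt_B=\sum_{f\in B}\pm i\,y_f\,dt_{B\setminus\{f\}},\]
since the term indexed by $f$ has $n_f=0$. Hence logarithmic forms are tame.

Let $(q'_e,s'_j)$ be other coordinates centered at the same point. Each $q'_e/q_e$ is a unit, so $t'_e-t_e$ is holomorphic on the chart. It follows that $y'_e-y_e$ is bounded, and that $dx'_e-dx_e$, $dy'_e-dy_e$, and $ds'_j$ are smooth forms on $X$. A monomial $\omega'_J$ is therefore a sum of terms $\eta\wedge\omega_{J_0}$, with $\eta$ smooth on $X$ and $J_0\subset J$. Since $W_J\leq W_{J_0}$, admissibility is independent of the coordinates. Furthermore, $\xi$ takes smooth functions on $X$ to bounded functions, so $\xi-\xi'$ has bounded coefficients. By \textbf{(A1)}, tameness is independent of the coordinates as well.

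Finally, around a nearby point of $D$, the $y_e$ with $q_e\neq0$ are bounded, and the corresponding $t_e$ can be counted among the coordinates $s_j$. This changes the weights by bounded factors and $\xi$ by a bounded vector field.
\end{proof}

\subsection{A Poincar\'e lemma}

Let $\jmath:U\to X$ be the inclusion, and let $\K^\bullet\subset\jmath_*\mathcal{E}_U^\bullet$ be the sheaf of forms $\gamma$ for which $\gamma$ and $d\gamma$ are tame at each point of $D$. By Lemma~\ref{tame}, this is a complex of fine sheaves that is closed under conjugation and contains $\mathcal{E}_X^\bullet(\log D)$.

\begin{lemma}
\label{poincare}
The inclusion $\K^\bullet\to\jmath_*\mathcal{E}_U^\bullet$ is a quasi-isomorphism. In particular, the complex $\K^\bullet(X)$ computes $H^*(U;\C)$.
\end{lemma}

\begin{proof}
At a point of $D$, the cohomology of the stalk of $\jmath_*\mathcal{E}_U^\bullet$ has a basis given by the forms $dx_B=\bigwedge_{e\in B}dx_e$, and these lie in $\K^\bullet$. It suffices to show that each closed germ $\gamma$ of $\K^\bullet$ is cohomologous in $\K^\bullet$ to a linear combination of them. (The result then passes to invariants under the isotropy group by averaging.)

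Choose $P$ so that $\gamma$ satisfies the tameness estimates on it. For $0\leq u\leq1$, let $\phi_u:P\to P$ send each $y_e$ to $a+u(y_e-a)$ and fix the other coordinates. The image of $\phi_0$ is a product $P_0$ of a torus and a closed polydisc. Any smooth form pulled back from $P_0$ has bounded coefficients and contains no $dy_e$, so it lies in $\K^\bullet$. Hence $\phi_0^*\gamma$ is cohomologous in $\K^\bullet$ to a combination of the $dx_B$.

Set $\xi_a=\sum_e(y_e-a)\,\partial/\partial y_e$. By \textbf{(A1)}, this can be used in place of $\xi$ to test tameness. The homotopy formula gives
\[\gamma-\phi_0^*\gamma=d\beta,\qquad \beta=\int_0^1\iota_{\xi_a}\phi_u^*\gamma\,\frac{du}{u}=\int_0^1\phi_u^*(\iota_{\xi_a}\gamma)\,\frac{du}{u}.\]
Here $d\beta$ is tame and $\iota_{\xi_a}\beta=0$, so all that remains is to show that $\beta$ is admissible.

Fix a point of $P$ and a monomial $\omega_J$, and let $m$ be the number of differentials $dy_e$ in $J$. Note that $m\geq\#\{e\mid n_e(J)=2\}$. We divide the integral at $u=1/y$.

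For $u\geq1/y$, we use the admissibility of $\iota_{\xi_a}\gamma$. Pullback by $\phi_u$ multiplies $\omega_J$ by $u^m$, and
\[uy_e\leq a+u(y_e-a)\leq y_e.\]
Thus $u^m(W_J\circ\phi_u)\leq W_J$, and this part of the integral contributes
\[\lesssim W_J(\log y)^N\int_{1/y}^1\frac{du}u=W_J(\log y)^{N+1}\]
to $|\beta_J|$.

For $u\leq1/y$, the image of the point under $\phi_u$ lies in the compact subset $\{a\leq y_e\leq a+1\}$ of $P$, on which $\gamma$ is bounded. The coefficient of $\omega_J$ in $u^{-1}\iota_{\xi_a}\phi_u^*\gamma$ is then $O(yu^m)$. This part of the integral contributes $\lesssim y^{-m}\leq W_J$, which proves the claim.
\end{proof}

\section{The compact Hodge cycle}
\label{proof}

\subsection{Integration against the Chern form}

The weights $W_J$ were chosen to match the estimate of Section~\ref{decay}, as the next lemma shows.

\begin{lemma}
\label{stokes}
If $\gamma\in\K^{2g-4}(X)$, then $T\wedge\gamma$ is absolutely integrable on $U$. If $\beta\in\K^{2g-5}(X)$, then
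\[\int_UT\wedge d\beta=0.\]
\end{lemma}

\begin{proof}
Since $X$ is compact, the first claim can be checked on a region $P$. Let $I$ and $J$ be complementary sets of differentials with $|I|=4g-2$. Then $n_e(I)+n_e(J)=2$ for each $e$, so
\[|T_I|\,W_J=\frac{Q_I}{y_1\cdots y_k}.\]
By Lemma~\ref{estimate}, the coefficient of the coordinate volume form in $T\wedge\gamma$ is therefore bounded by a multiple of
\begin{equation}
\label{majorant}
\frac{y^{-1/(2g-1)}(\log y)^N}{y_1\cdots y_k}.
\end{equation}
This is integrable on $P$, because $y\geq(y_1\cdots y_k)^{1/k}$. Only the admissibility of $\gamma$ has been used.

For the second claim, a partition of unity reduces us to the case where $\beta$ is supported in a small chart around a point of $D$. Let $\chi:\R\to[0,1]$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set $\chi_R=\prod_e\chi(y_e/R)$. The form $\chi_R\beta$ has compact support in $U$, so
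\[0=\int_U\chi_R\,T\wedge d\beta+\int_UT\wedge d\chi_R\wedge\beta.\]
The coefficient of $dy_e$ in $d\chi_R$ is $O(1/y_e)$, uniformly in $R$. By \textbf{(A2)}, the second integrand is thus bounded by a multiple of \eqref{majorant} that is independent of $R$. It tends to zero pointwise as $R\to\infty$, and the lemma follows by dominated convergence.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

By Lemmas~\ref{poincare} and \ref{stokes}, the formula
\[\ell([\gamma]):=\int_UT\wedge\gamma,\]
for closed $\gamma\in\K^{2g-4}(X)$, defines a linear functional on $H^{2g-4}(U;\C)$. It is real, because $T$ is real and $\K^\bullet$ is closed under conjugation.

A class in $F^{g-1}H^{2g-4}(U;\C)$ is represented by a logarithmic form $\gamma$ with at least $g-1$ holomorphic differentials in each term. Such a form lies in $\K^\bullet(X)$, and each term of $T\wedge\gamma$ has at least
\[(2g-1)+(g-1)>3g-3\]
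holomorphic differentials. Hence $T\wedge\gamma=0$, and $\ell$ is a compact Hodge cycle. Its values on classes restricted from $X$ are given by \eqref{good}. \qed

\begin{remark}
The argument does not apply to $\lambda_g$ on the moduli space of curves of compact type. The form $c_g(\E)$ does not vanish on block-diagonal period matrices, so \eqref{gap} is lost. Moreover, its degree $2g$ is at most $3g-3$ as soon as $g\geq3$, so the count behind \eqref{smallest} fails as well. This is the same range of genera as in the theorem of Keel and Sadun.
\end{remark}

\section{Splittings and marked points}
\label{splitting}

To pass to pointed curves, we use the fact that the log canonical bundle is trivial along the marked sections. In positive characteristic, this bundle is semiample by a theorem of Keel \cite{Keel}, and Choi \cite{Choi} used it to lift complete subvarieties from $\M_{g,n}$ to $\M_{g,n+1}$. The following is the cohomological counterpart of that construction.

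\begin{lemma}
\label{lift}
For $n\geq1$, the pullback $H^k(\M_{g,n};\Q)\to H^k(\M_{g,n+1};\Q)$ has a left inverse that is a morphism of mixed Hodge structures.
\end{lemma}

\begin{proof}
Let $\pi:\mathcal{C}\to\M_{g,n}$ be the universal curve and $\Sigma\subset\mathcal{C}$ the union of the sections, so that $\M_{g,n+1}=\mathcal{C}\setminus\Sigma$. The residue trivializes $\omega_\pi(\Sigma)$ along $\Sigma$. This defines a morphism of pairs $(\mathcal{C},\Sigma)\to(B\mathbb{G}_m,\mathrm{pt})$, and hence a relative Chern class $c\in H^2(\mathcal{C},\Sigma;\Q)$. By the functoriality of mixed Hodge structures \cite{Deligne}, it spans a copy of $\Q(-1)$. The composition
\[H^k(\mathcal{C}\setminus\Sigma)\xrightarrow{\;\cup\,c\;}H^{k+2}(\mathcal{C},\Sigma)(1)\longrightarrow H^{k+2}(\mathcal{C})(1)\xrightarrow{\;\pi_*\;}H^k(\M_{g,n})\]
is then a morphism of mixed Hodge structures. By the projection formula, it sends the pullback of any class $\alpha$ to $(2g-2+n)\alpha$.
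\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For (1), suppose first that $j\leq g-2$. Then
\[\alpha\longmapsto\ell(\alpha\,\kappa_1^{g-2-j})\]
is a compact Hodge cycle of dimension $j$, and it is positive on $\kappa_1^j$ by \eqref{positive}. If $j>g-2$, then $\kappa_1^j=0$ by \cite{LooTaut}.

For (2), consider the map
\[\Phi:H^k(\M_g;\R)\longrightarrow H^{2g-4-k}(\Mb_g;\R)^\vee(2-g),\qquad\Phi(\alpha)(\beta)=\ell(\alpha\cup\beta|_{\M_g}).\]
By Theorem~\ref{main}, this is a morphism of mixed Hodge structures extending the $\lambda_g\lambda_{g-1}$ pairing, so it is injective on $V$. Its target is pure, and the category of pure real Hodge structures is semisimple. Composing $\Phi$ with a projection onto $\Phi(V)\cong V$ gives the required retraction.

For (3), let $\pi:\M_{g,1}\to\M_g$ be the forgetful map, which is smooth and proper. Then $\ell\circ\pi_*$ is a compact Hodge cycle of dimension $g-1$ on $\M_{g,1}$. Its value on $\psi_1^{g-1}$ is $\ell(\kappa_{g-2})$, which is positive by \eqref{positive}. The class $\psi_1$ on $\M_{g,n}$ is pulled back from $\M_{g,1}$, so the result for all $n$ follows from Lemma~\ref{lift} by induction.
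\end{proof}

\end{document}
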